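\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{^\varepsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Spectral gaps of arbitrary arrays of $\delta'$ traps]{On the spectrum of arbitrary arrays of $\delta'$ traps: the limit set, sharp asymptotics and exact control of gaps}
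\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Neumann Laplacians on a narrow waveguide, a thin layer or the whole space, perturbed by $\delta'$ traps of size $\eps$. We determine the limit of the spectrum as $\eps\to0$ for every uniformly regular array, assuming neither periodicity nor any statistical homogeneity. For periodic arrays we show that the gap edges converge at the exact rate $\eps^2$ and we compute the coefficients. We also prove that for each small $\eps$ both edges of finitely many gaps can be prescribed exactly and that, with countably many traps per cell, one can prescribe the whole spectrum.
\end{abstract}

\keywords{waveguides, $\delta'$ interaction, spectral gaps, non-periodic media, asymptotic analysis, inverse spectral problem}

\maketitle

\section{Introduction}\label{sec0}

This paper deals with Laplacians perturbed by an array of small traps, a trap being a region whose boundary carries a $\delta'$ interaction \cite{AGHH05}. Exner and Khrabustovskyi \cite{EK15} considered a Neumann waveguide of width $\eps$ with $\eps$-periodically repeated copies of one trap. They proved that, for small $\eps$, the spectrum has just one gap in any sufficiently large fixed window $[0,L]$, and that the edges of this gap converge to numbers given by the volume and the surface area of the trap. Three questions arise. Is periodicity needed? How accurate are the limiting formulae? Can a given set of gaps be produced exactly, rather than in the limit? We answer all three.

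The closest later work is \cite{EK18}. It treats periodic arrays in $\R^n$ with $m$ traps per cell, finds $m$ gaps below an energy of order $\eps^{-2}$, and locates their edges with an error $\mathcal O(\eps)$. Using formulae from \cite{Kh14}, it also shows that the \emph{limiting} gaps can be chosen at will. Operator estimates for periodic interfaces of this type are given in \cite[Sec.~7.4]{CKS}, and asymptotic control of gaps by small resonators in \cite{KK22}. Exact control has been achieved on graphs: for the left gap edges of quantum graphs in \cite{Kh20}, and for discrete graphs in \cite{KM26}.

We know of no earlier results on the limit spectrum of non-periodic arrays of $\delta'$ traps, but a related model has been studied. For random high-contrast composites, Cherdantsev, Cherednichenko and Vel\v ci\'c \cite{CCV} introduced a function $\beta_\infty$, formed from the largest local averages of Zhikov's function \cite{Zh00}. They showed that it defines a set containing the limit spectrum, proved equality under a finite range of dependence, and left the general case open. Our function $\overline\mu$ is modelled on theirs. Theorem~\ref{th1} shows that for $\delta'$ traps equality holds for every individual array, in any dimension. Theorem~\ref{th2} replaces the $\mathcal O(\eps)$ bound of \cite{EK18} by two-term asymptotics with remainder $\mathcal O(\eps^4)$, and Theorem~\ref{th3} replaces asymptotic control by exact control.

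Several tools are borrowed. Subadditive energies of cubes come from \cite{DM86}, and the comparison of their minimizers at two scales is used in \cite{AS16}. Power series for Bloch eigenvalues of high-contrast media at a fixed quasimomentum were obtained in \cite{LV}. The passage from approximate to exact spectral data by a topological argument follows \cite{CdV87}, and the creation of spectrum by ever smaller resonators follows \cite{HSS91}. The step that replaces statistical assumptions is the extremal choice of cubes in Lemma~\ref{lm-cubes}.

\section{Setting of the problem and main results}\label{sec1}

Let $n\ge2$ and $1\le d\le n$. We write $x=(x',z)\in\R^{n-d}\times\R^d$ and fix a bounded Lipschitz domain $\omega\subset\R^{n-d}$, which is omitted if $d=n$. Put
$$\Omega=\omega\times\R^d,\qquad Y=\omega\times(-\tfrac12,\tfrac12)^d,\qquad Y_i=Y+(0,i),\quad i\in\Z^d.$$
The case $d=1$ is the waveguide of \cite{EK15}, and $d=n$ is the setting of \cite{EK18}. The symbol $|\cdot|$ stands for volume or surface area, $\la u\ra_D$ for the mean value of $u$ over $D$, and $\one_D$ for the indicator of $D$.

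An \emph{array} assigns to each $i\in\Z^d$ a finite, possibly empty, family of Lipschitz domains $B_k$, $k\in K_i$, with pairwise disjoint closures contained in $Y_i$, together with numbers $a_k>0$. The index sets $K_i$ are disjoint. We set
$$S_k=\partial B_k,\qquad \Gamma=\bigcup_kS_k,\qquad F=\Omega\setminus\bigcup_k\overline{B_k},\qquad F_i=F\cap Y_i,$$
and assume that each $F_i$ is connected. The array is \emph{uniformly regular} if there is $C_0$ such that $\#K_i\le C_0$, the numbers $a_k,|B_k|,|S_k|,|F_i|$ lie in $[C_0^{-1},C_0]$, and
\begin{equation}\label{H}
\|u-\la u\ra_D\|^2_{L_2(D)}+\|u-\la u\ra_D\|^2_{L_2(\partial D)}\le C_0\|\nabla u\|^2_{L_2(D)},\qquad u\in H^1(D),
\end{equation}
whenever $D$ is one of the sets $B_k$, $F_i$. This is the case, for instance, if the cells are uniformly bi-Lipschitz images of finitely many model cells and the $a_k$ stay in a compact subset of $(0,\infty)$.

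We consider the Neumann Laplacian on $\eps\Omega$ with a $\delta'$ interaction on $\eps\Gamma$, defined by the form
$$\int_{\eps(\Omega\setminus\Gamma)}|\nabla u|^2\,\D x+\sum_k\eps a_k\int_{\eps S_k}|u_+-u_-|^2\,\D s,$$
where $u_+$ and $u_-$ are the exterior and interior traces. A dilation makes it unitarily equivalent to the operator $\A\e$ in $L_2(\Omega)$ associated with the form
\begin{equation}\label{eta}
\eta\e[u,v]=\eps^{-2}(\nabla u,\nabla v)+g[u,v],\qquad g[u,v]=\sum_ka_k\int_{S_k}(u_+-u_-)\overline{(v_+-v_-)}\,\D s,
\end{equation}
on $H^1(\Omega\setminus\Gamma)$. Gradients are always taken off $\Gamma$, and we write $\eta\e[u]=\eta\e[u,u]$, $g[u]=g[u,u]$. By \eqref{H} the form is closed.

Define the resonances and their closure by
$$\alpha_k=\frac{a_k|S_k|}{|B_k|},\qquad \mathcal R=\overline{\{\alpha_k\}}.$$
A \emph{cube of side $N$} is a set $I=j+\{0,\dots,N-1\}^d\subset\Z^d$. For $\lambda\notin\mathcal R$ let
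\begin{equation}\label{mu}
\mu_i(\lambda)=|F_i|+\sum_{k\in K_i}\frac{\alpha_k|B_k|}{\alpha_k-\lambda},\qquad
\overline\mu(\lambda)=\limsup_{N\to\infty}\ \sup_{I\text{ of side }N}\ \frac1{N^d}\sum_{i\in I}\mu_i(\lambda),
\end{equation}
and put
$$\Sigma=\mathcal R\cup\{\lambda\in[0,\infty)\setminus\mathcal R:\ \overline\mu(\lambda)\ge0\}.$$

\begin{theorem}\label{th1}
For every uniformly regular array and every $L>0$,
$$\sup_{\lambda\in\sigma(\A\e)\cap[0,L]}\dist(\lambda,\Sigma)+\sup_{\lambda\in\Sigma\cap[0,L]}\dist(\lambda,\sigma(\A\e))\to0\quad\text{as }\eps\to0.$$
\end{theorem}

\begin{remark}
Suppose that all traps have the same resonance $\alpha$, their shapes and positions being otherwise arbitrary. Let $b$ be the lower limit, over cubes of growing side, of the average trap volume per cell. Since $\mu_i=|Y|-\frac{\lambda}{\lambda-\alpha}\sum_{k\in K_i}|B_k|$, we get
$$\Sigma=[0,\alpha]\cup\Big[\frac{\alpha|Y|}{|Y|-b},\infty\Big).$$
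Thus the limiting gap of \cite{EK15} survives arbitrary uniformly regular displacements and rotations of the traps within their cells. It closes if there are arbitrarily large cubes without traps.
\end{remark}

Now let the array be $\Z^d$-periodic, with traps $B_1,\dots,B_m$ in $Y$ and $\alpha_1<\dots<\alpha_m$. All the $\mu_i$ are then equal to one function $\mu$. Its zeros $\beta_j$ satisfy
\begin{equation}\label{inter}
0<\alpha_1<\beta_1<\alpha_2<\dots<\alpha_m<\beta_m.
\end{equation}
For functions on $Y$ we understand the forms \eqref{eta} as restricted to $Y$. For $\phi\in[-\pi,\pi]^d$ let $H_\phi$ consist of those $u\in H^1(Y\setminus\Gamma)$ for which $u|_{z_l=1/2}=e^{\ii\phi_l}u|_{z_l=-1/2}$, $l=1,\dots,d$. Let $\lambda_1(\phi,\eps)\le\lambda_2(\phi,\eps)\le\dots$ be the eigenvalues of $\eta\e$ on $H_\phi$.

Let $W_\phi\subset H_\phi$ be the subspace of functions with zero mean on each $B_k$ and, if $\phi=0$, also on $F_0$. Let $\mathcal P$ be the space of functions on $Y$ that are constant on $F_0$ and on each $B_k$. For $0\ne p\in\mathcal P$ set
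$$\gamma_\phi(p)=\sup_{0\ne w\in W_\phi}\frac{|g[p,w]|^2}{\|p\|^2\,\|\nabla w\|^2}.$$
Finally, define
\begin{equation}\label{coef}
\widehat\alpha_j=\inf_{\phi\ne0}\gamma_\phi(\one_{B_j}),\qquad \widehat\beta_j=\gamma_0(p_j),\qquad p_j=\one_{F_0}+\sum_{k=1}^m\frac{\alpha_k}{\alpha_k-\beta_j}\one_{B_k}.
\end{equation}

\begin{theorem}\label{th2}
For a periodic array as above there is $\Lambda>0$ such that, for all small $\eps$,
\begin{equation}\label{main1}
\sigma(\A\e)\cap[0,\Lambda\eps^{-2}]=[0,\Lambda\eps^{-2}]\setminus\bigcup_{j=1}^m(\alpha_j\e,\beta_j\e),
\end{equation}
where
\begin{equation}\label{main2}
\alpha_j\e=\alpha_j-\eps^2\widehat\alpha_j+\mathcal O(\eps^4),\qquad \beta_j\e=\beta_j-\eps^2\widehat\beta_j+\mathcal O(\eps^4).
\end{equation}
The coefficients $\widehat\alpha_j$, $\widehat\beta_j$ are strictly positive. Moreover, $\beta_j\e$ equals the periodic eigenvalue $\lambda_{j+1}(0,\eps)$ and is the sum of a convergent power series in $\eps^2$.
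\end{theorem}

\begin{remark}
In \cite{EK15} the coupling constant $a\e$ is only required to satisfy $a\e/\eps\to a$. Replacing the $a_k$ by numbers $a_k(1+o(1))$, uniformly in $k$, changes $\eta\e$ by a factor $1+o(1)$. Hence $(\A\e+1)^{-1}$ changes by $o(1)$ in norm, and each $\lambda_j(\phi,\eps)$ by a factor $1+o(1)$, uniformly in $\phi$. So Theorem~\ref{th1} and the band structure \eqref{main1} persist, with the same limits of the edges. The theorem of \cite{EK15} is the case $d=m=1$.
\end{remark}

\begin{theorem}\label{th3}
{\rm(a)} Let numbers satisfying \eqref{inter} be given. There is $\Lambda>0$ such that for each sufficiently small $\eps$ one can find a periodic array with $m$ traps per cell for which
$$\sigma(\A\e)\cap[0,\Lambda\eps^{-2}]=[0,\Lambda\eps^{-2}]\setminus\bigcup_{j=1}^m(\alpha_j,\beta_j).$$

{\rm(b)} Let $O$ be a relatively open subset of $[0,\infty)$ which contains $0$ and has bounded complement. For each sufficiently small $\eps$ there is a periodic array with countably many traps per cell for which $\sigma(\A\e)=\overline O$.
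\end{theorem}

In part (b) the number of gaps may be infinite, and there are no further gaps at high energies. The traps accumulate at one point of each cell, and $\A\e$ is defined by closing the form \eqref{eta} on functions that jump across finitely many traps per cell; see Section~\ref{sec4}.

\section{Proof of Theorem \ref{th1}}\label{sec2}

Throughout, $0<\eps\le1$. The letters $c,C$ denote positive constants that may depend on the array and on $\lambda$, but not on $\eps$. Constants $C_R$ may also depend on a cube side $R$. We write
$$\|u\|_\eps^2=\eps^{-2}\|\nabla u\|^2+\|u\|^2,\qquad u_i=\la u\ra_{F_i},\qquad (\eta\e-\lambda)[u,v]=\eta\e[u,v]-\lambda(u,v).$$

Let $P$ be the orthogonal projection onto the functions that are constant on each $F_i$ and each $B_k$, and let $P^\perp=1-P$. The expression $g$ makes sense on $Pu$ and $P^\perp u$, and uniform regularity gives
\begin{equation}\label{P}
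\|P^\perp u\|^2+g[P^\perp u]\le C\|\nabla u\|^2,\qquad g[Pu]\le C\|u\|^2.
\end{equation}
By \eqref{H}, the mean of $u$ over a face $\{z_l=i_l\pm\frac12\}$ of $Y_i$ differs from $u_i$ by at most $C\|\nabla u\|_{L_2(F_i)}$. Hence, for adjacent cells,
\begin{equation}\label{adj}
|u_i-u_{i'}|\le C\|\nabla u\|_{L_2(F_i\cup F_{i'})}.
\end{equation}
For a cube $I$ of side $R$, let $F_I$ be the intersection of $F$ with the interior of $\bigcup_{i\in I}\overline{Y_i}$, and let $u_I=R^{-d}\sum_{i\in I}u_i$. Then \eqref{H} and \eqref{adj} yield
\begin{equation}\label{cube}
\|u-u_I\|^2_{L_2(F_I)}+\sum_{i\in I}|u_i-u_I|^2\le C_R\|\nabla u\|^2_{L_2(F_I)}.
\end{equation}
In the same way, $\|u\|_{L_2(F_I)}\le C_R\|\nabla u\|_{L_2(F_I)}$ if $u$ vanishes on the outer faces of the block of cells $I$. We denote the space of such $u\in H^1(F_I)$ by $H_I$. No condition is imposed on $\Gamma$ or on $\partial\Omega$.

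For $\lambda\notin\mathcal R$ and $k\in K_i$ put
$$\theta_k=\frac{\alpha_k}{\alpha_k-\lambda},\qquad D_ku=\la u\ra_{B_k}-\theta_ku_i.$$
Completing the square in each trap, we obtain
\begin{equation}\label{square}
g[Pu,Pv]-\lambda(Pu,Pv)=\sum_k|B_k|(\alpha_k-\lambda)D_ku\,\overline{D_kv}-\lambda\sum_i\mu_iu_i\overline{v_i}.
\end{equation}
Together with \eqref{P} this gives
\begin{equation}\label{red}
(\eta\e-\lambda)[u,v]=\eps^{-2}(\nabla u,\nabla v)+\sum_k|B_k|(\alpha_k-\lambda)D_ku\,\overline{D_kv}-\lambda\sum_i\mu_iu_i\overline{v_i}+\mathcal O(\eps)\|u\|_\eps\|v\|_\eps.
\end{equation}
We also note that
\begin{equation}\label{ind}
(\eta\e-\lambda)[v,\one_{B_k}]=|B_k|\Big((\alpha_k-\lambda)\la v\ra_{B_k}+\alpha_k\big(\la v_-\ra_{S_k}-\la v\ra_{B_k}-\la v_+\ra_{S_k}\big)\Big).
\end{equation}

\begin{remark}
The plan is as follows. Formula \eqref{red} shows that $\mu_i$ acts as an effective mass. If its averages are uniformly negative, then $\lambda$ lies in a gap (Lemma~\ref{lm-gap}). Resonances are treated in Lemma~\ref{lm-res}. If $\overline\mu\ge0$, we need an approximate plane wave, and hence a region of size about $\eps^{-1}$ in which both the mass and the conductivity of $F$ are nearly constant on average. Lemma~\ref{lm-cubes} finds such regions at every large scale by maximizing first the mass and then the conductivity. Lemma~\ref{lm-wave} constructs the wave.
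\end{remark}

We begin with two standard tests for the spectrum.

\begin{lemma}\label{lm-abs}
Let $\A\ge0$ be a self-adjoint operator with form $\eta$, and let $\lambda\ge0$.

{\rm(a)} If $0\ne u\in\dom\eta$ and $|(\eta-\lambda)[u,v]|\le\tau\|u\|(\eta[v]+\|v\|^2)^{1/2}$ for all $v$ in a form core, then $\dist(\lambda,\sigma(\A))\le\tau^2+\tau(1+\lambda)^{1/2}$.

{\rm(b)} If $\dom\eta=V_-+V_+$, where $V_\pm$ are subspaces on which $\pm(\eta-\lambda)[v]\ge c\|v\|^2$, then $\dist(\lambda,\sigma(\A))\ge c$.
\end{lemma}

\begin{proof}
(a) The hypothesis gives $\|(\A-\lambda)(\A+1)^{-1/2}u\|\le\tau\|u\|$. So some $t\in\sigma(\A)$ satisfies $|t-\lambda|^2\le\tau^2(1+t)\le\tau^2(1+\lambda+|t-\lambda|)$, and the claim follows.

(b) Write $0\ne u\in\dom\A$ as $u=v+w$ with $v\in V_-$, $w\in V_+$. Then $w\neq v$, because $V_-\cap V_+=\{0\}$, and
$$\mathrm{Re}\,((\A-\lambda)u,w-v)=(\eta-\lambda)[w]-(\eta-\lambda)[v]\ge c(\|v\|^2+\|w\|^2)\ge c\|u\|\,\|w-v\|.$$
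Hence $\|(\A-\lambda)u\|\ge c\|u\|$.
\end{proof}

\begin{lemma}\label{lm-gap}
If $\lambda\in[0,\infty)\setminus\Sigma$, then $\dist(\lambda,\sigma(\A\e))\ge c$ for all small $\eps$.
\end{lemma}

\begin{proof}
We have $\dist(\lambda,\mathcal R)>0$, so the $\mu_i$ and $\theta_k$ are bounded. Also $\lambda>0$, since $\mu_i(0)=|Y|$. Choose $R$ and $\gamma>0$ such that $\sum_{i\in I}\mu_i\le-\gamma R^d$ for all cubes of side $R$. Writing $w_i=w_I+(w_i-w_I)$ and using Young's inequality, we get
$$\sum_{i\in I}\mu_i|w_i|^2\le-\frac\gamma2R^d|w_I|^2+C\sum_{i\in I}|w_i-w_I|^2\le-\frac\gamma2\sum_{i\in I}|w_i|^2+C_R\|\nabla w\|^2_{L_2(F_I)}.$$
We sum this over a partition of $\Z^d$ into such cubes.

Let $V_-$ consist of the functions $\sum_{\alpha_k<\lambda}c_k\one_{B_k}\in L_2(\Omega)$, and let $V_+$ consist of those $w\in\dom\eta\e$ with $D_kw=0$ whenever $\alpha_k<\lambda$. Then $V_-+V_+=\dom\eta\e$, because $u-\sum_{\alpha_k<\lambda}(D_ku)\one_{B_k}\in V_+$ for every $u$. On $V_-$ we have
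$$(\eta\e-\lambda)[v]=\sum_k|B_k|(\alpha_k-\lambda)|c_k|^2\le-\dist(\lambda,\mathcal R)\|v\|^2.$$
On $V_+$, \eqref{red} gives
$$(\eta\e-\lambda)[w]\ge(\eps^{-2}-C_R)\|\nabla w\|^2+c\sum_k|D_kw|^2+c\sum_i|w_i|^2-C\eps\|w\|_\eps^2.$$
By \eqref{P}, $\|w\|^2\le C(\|\nabla w\|^2+\sum_k|D_kw|^2+\sum_i|w_i|^2)$. So the right-hand side is at least $c\|w\|_\eps^2$ for small $\eps$, and Lemma~\ref{lm-abs}(b) applies.
\end{proof}

\begin{lemma}\label{lm-res}
One has $\dist(\lambda,\sigma(\A\e))\le C\eps^{1/2}$ for all $\lambda\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $k\in K_i$. Sum the differences of $|v_{i'}|^2$ along a lattice half-line starting at $i$. By \eqref{adj} and the Cauchy--Schwarz inequality, $|v_i|^2\le C\|v\|\,\|\nabla v\|\le C\eps\|v\|_\eps^2$. Now \eqref{ind} and \eqref{H} give
$$|(\eta\e-\alpha_k)[v,\one_{B_k}]|\le C(\|\nabla v\|+|v_i|)\le C\eps^{1/2}\|v\|_\eps,$$
uniformly in $k$. It remains to use Lemma~\ref{lm-abs}(a).
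\end{proof}

Next we look for nearly homogeneous regions. Fix $\lambda\notin\mathcal R$. For a cube $I$ of side $N$ put
$$M(I)=N^{-d}\sum_{i\in I}\mu_i,\qquad e(I)=N^{-d}\min_{\xi\in H_I}\int_{F_I}|\nabla(z_1+\xi)|^2\,\D x,$$
and let $\chi_I=z_1+\xi_I$ be the minimizer. Its Euler equation, and the same equation tested with $\xi_I$, read
\begin{equation}\label{euler}
\int_{F_I}\nabla\chi_I\cdot\nabla\xi\,\D x=0\quad(\xi\in H_I),\qquad \int_{F_I}\partial_{z_1}\chi_I\,\D x=N^de(I).
\end{equation}
Taking $\xi=0$ shows that $e(I)\le|Y|$. Along each row of $N$ cells in the direction $z_1$, the face means of $\chi_I$ increase by $N$ in total. Across one cell they change by at most $C\|\nabla\chi_I\|_{L_2(F_i)}$. Each row therefore carries energy at least $cN$, so $e(I)\ge c$. Finally, $N^de(I)$ is subadditive, because the functions $\xi$ belonging to disjoint subcubes can be glued together. Below, $\avg$ denotes the arithmetic mean.

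\begin{lemma}\label{lm-cubes}
There is $e_*>0$ with the following property. Put $\Delta(I)=|M(I)-\overline\mu|+|e(I)-e_*|$. For each $\delta>0$ there is $R$ such that, for every multiple $N$ of $R$, some cube $I$ of side $N$ satisfies
$$\Delta(I)+\avg_{J\in\mathcal J}\Delta(J)\le\delta,$$
where $\mathcal J$ is the partition of $I$ into cubes of side $R$.
\end{lemma}

\begin{proof}
Let $\mathcal K\subset\R^2$ be the compact set of limit points of the pairs $(M(I),e(I))$ as the side of $I$ tends to infinity. The largest first coordinate in $\mathcal K$ is $\overline\mu$. Let $e_*\ge c$ be the largest number with $(\overline\mu,e_*)\in\mathcal K$.

Put $\delta'=\delta/5$. The part of $\mathcal K$ where $2(y-e_*)\ge\delta'$ is compact and lies in $\{x<\overline\mu\}$. Hence there is $T\geq1$ such that $2(y-e_*)_+\le\delta'+(T-1)(\overline\mu-x)$ for all $(x,y)\in\mathcal K$. Equivalently,
$$|x-\overline\mu|+|y-e_*|\le\delta'+T(\overline\mu-x)+(e_*-y)\quad\text{on }\mathcal K.$$
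The pairs $(M(I),e(I))$ approach $\mathcal K$ uniformly as the side grows. So there is $R$ such that every cube of side at least $R$ satisfies
\begin{equation}\label{affine}
\Delta(I)\le2\delta'+T(\overline\mu-M(I))+(e_*-e(I)).
\end{equation}

Let $N$ be a multiple of $R$, and take cubes $I_p$ with sides tending to infinity and $(M(I_p),e(I_p))\to(\overline\mu,e_*)$. Pack $I_p$ with disjoint cubes of side $N$, leaving out a fraction $o(1)$ of its cells as $p\to\infty$. By additivity, the average of $M$ over these cubes tends to $\overline\mu$. By subadditivity, the average of $e$ is at least $e_*-o(1)$. Thus \eqref{affine} shows that the average of $\Delta$ is at most $2\delta'+o(1)$.

The same argument applies to the family of cubes of side $R$ obtained by partitioning the cubes of side $N$. Therefore the average of $\Delta(I)+\avg_{J\in\mathcal J}\Delta(J)$ over the cubes $I$ of the packing is at most $4\delta'+o(1)$. For large $p$, one of these cubes has the required property.
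\end{proof}

\begin{lemma}\label{lm-wave}
If $\lambda\in[0,\infty)\setminus\mathcal R$ and $\overline\mu(\lambda)\ge0$, then $\dist(\lambda,\sigma(\A\e))\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Define $\kappa\ge0$ by $\kappa^2e_*=\lambda\overline\mu$. Fix $0\ne\psi\in C_0^\infty((0,1)^d)$. For $\ell\ge1$ put
$$U(s)=\psi(s/\ell)e^{\ii\kappa s_1},\qquad U\e(z)=U(\eps z).$$
Then $|U|+|\nabla U|\le C$ and $\nabla U=\ii\kappa U\nabla s_1+\mathcal O(\ell^{-1})$.

Fix $\delta\in(0,1)$ and take $R$ from Lemma~\ref{lm-cubes}. Let $N$ be the least multiple of $R$ with $N\ge\ell/\eps+1$, and let $I$, $\mathcal J$ be given by that lemma. After translating the array we may assume that $I=\{0,\dots,N-1\}^d$. Then $U\e$ vanishes outside this block of cells and near its outer faces. We write
$$\vartheta=\ell^{-1}+\delta^{1/2}+C_R\eps.$$
In this proof $c$, $C$ and the constants in $\mathcal O(\cdot)$ do not depend on $\ell,\delta,R$. We take $\eps$ so small that $N\le2\ell/\eps$ and $C_R\eps\le1$.

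Let $\xi\in H_I$ be equal to $\xi_J$ on $F_J$ for each $J\in\mathcal J$, and let $\chi=z_1+\xi$. We have $\|\xi\|_{L_2(F_J)}\le C_R$, and the norms of $\nabla\chi$ and $\nabla\chi_I$ in $L_2(F_I)$ are at most $CN^{d/2}$. By \eqref{euler},
\begin{equation}\label{two}
\|\nabla\chi-\nabla\chi_I\|^2_{L_2(F_I)}=N^d\Big(\avg_{J\in\mathcal J}e(J)-e(I)\Big)\le\delta N^d.
\end{equation}

Define a test function, vanishing outside the block, by
$$u=U\e(1+\ii\kappa\eps\xi)\ \text{ on }F_I,\qquad u=\theta_ku_i\ \text{ on }B_k,\ k\in K_i.$$
Then $D_ku=0$ for all $k$, and $|u_i-U(\eps i)|\le C_R\eps$. On $F_I$,
$$\nabla u=\ii\kappa\eps U\e\nabla\chi+\mathcal O(\eps\ell^{-1})+\mathcal O(\eps^2)|\xi|,$$
so by \eqref{two}
\begin{equation}\label{grad}
\|\nabla u-\ii\kappa\eps U\e\nabla\chi_I\|_{L_2(F_I)}\le C\eps\vartheta N^{d/2}.
\end{equation}
It follows that $cN^{d/2}\le\|u\|\le\|u\|_\eps\le CN^{d/2}$ for small $\eps$. The lower bound comes from the Riemann sum $\sum_i|U(\eps i)|^2\sim(\ell/\eps)^d\|\psi\|^2$.

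Take $v\in\dom\eta\e$ with $\|v\|_\eps=1$, so that $\|\nabla v\|\le\eps$. The function $w=U\e\overline v$ belongs to $H_I$ and satisfies $\|w\|\le C$, $\|\nabla w\|\le C\eps$. We use \eqref{grad}, then the first identity of \eqref{euler} with the test function $w$, and then \eqref{two}:
\begin{align*}
\eps^{-2}(\nabla u,\nabla v)&=\ii\kappa\eps^{-1}\int_{F_I}U\e\nabla\chi_I\cdot\nabla\overline v\,\D x+\mathcal O(\vartheta N^{d/2})\\
&=-\ii\kappa\int_{F_I}(\nabla U)(\eps z)\cdot\nabla_z\chi_I\ \overline v\,\D x+\mathcal O(\vartheta N^{d/2})\\
&=\kappa^2\int_{F_I}w\,\partial_{z_1}\chi\,\D x+\mathcal O(\vartheta N^{d/2}).
\end{align*}
By \eqref{cube}, replacing $w$ by the constant $w_J$ on each $F_J$ produces an error of at most $C_R\eps N^{d/2}$. The second identity of \eqref{euler} then gives
$$\eps^{-2}(\nabla u,\nabla v)=\kappa^2R^d\sum_{J\in\mathcal J}e(J)w_J+\mathcal O(\vartheta N^{d/2}).$$
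Similarly, $|u_i\overline{v_i}-w_i|\le C_R\eps\|v\|_{L_2(F_i)}$ and \eqref{cube} imply
$$\sum_i\mu_iu_i\overline{v_i}=R^d\sum_{J\in\mathcal J}M(J)w_J+\mathcal O(\vartheta N^{d/2}).$$
Substituting these formulae in \eqref{red}, we find
$$(\eta\e-\lambda)[u,v]=R^d\sum_{J\in\mathcal J}\big(\kappa^2e(J)-\lambda M(J)\big)w_J+\mathcal O(\vartheta N^{d/2}).$$

By the choice of $\kappa$, $|\kappa^2e(J)-\lambda M(J)|\le C\Delta(J)$. The numbers $\Delta(J)$ are bounded, so $R^d\sum_J\Delta(J)^2\le C\delta N^d$. Moreover $R^d\sum_J|w_J|^2\le C\|w\|^2\le C$. The Cauchy--Schwarz inequality now yields $|(\eta\e-\lambda)[u,v]|\le C\vartheta\|u\|$. By Lemma~\ref{lm-abs}(a),
$$\limsup_{\eps\to0}\dist(\lambda,\sigma(\A\e))\le C(\ell^{-1}+\delta^{1/2}).$$
Since $\ell$ and $\delta$ are arbitrary, the lemma is proved.
\end{proof}

We can now finish the proof of Theorem~\ref{th1}. For any $\delta>0$, the set of $\lambda\in[0,L]$ with $\dist(\lambda,\Sigma)\ge\delta$ is compact. By Lemma~\ref{lm-gap} it is covered by finitely many intervals that miss $\sigma(\A\e)$ for small $\eps$. So the first supremum tends to zero. By Lemmata~\ref{lm-res} and \ref{lm-wave}, the functions $\dist(\cdot,\sigma(\A\e))$ tend to zero pointwise on $\Sigma$. They are $1$-Lipschitz, so the convergence is uniform on $\Sigma\cap[0,L]$. \qed

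\section{Proof of Theorem \ref{th2}}\label{sec3}

By Floquet--Bloch theory \cite{Ku93}, $\sigma(\A\e)$ is the union over $j$ of the compact intervals $\{\lambda_j(\phi,\eps):\phi\in[-\pi,\pi]^d\}$. We define
\begin{equation}\label{edges}
\alpha_j\e=\max_\phi\lambda_j(\phi,\eps),\qquad \beta_j\e=\min_\phi\lambda_{j+1}(\phi,\eps),\qquad j=1,\dots,m.
\end{equation}
Formulae \eqref{P} and \eqref{square} hold on the single cell $Y$. Comparing the means over opposite faces with $u_0=\la u\ra_{F_0}$, we also get
\begin{equation}\label{fried}
|\phi|\,|u_0|\le C\|\nabla u\|,\qquad u\in H_\phi.
\end{equation}
Hence $\|\nabla w\|$ is equivalent to the $H^1$ norm on $W_0$, and also on $W_\phi$, uniformly for $|\phi|\ge\delta>0$.

For $s\ge0$ let $\nu_1(s)\le\dots\le\nu_{m+1}(s)$ be the eigenvalues of the form $g[p]+s|p_0|^2$ on $\mathcal P\subset L_2(Y)$. By \eqref{square}, every solution of $\lambda\mu(\lambda)=s$ is such an eigenvalue. The function
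$$\lambda\mu(\lambda)=|F_0|\lambda+\sum_{k=1}^m|B_k|\alpha_k\Big(\frac{\alpha_k}{\alpha_k-\lambda}-1\Big)$$
has positive derivative and maps each of the $m+1$ components of $\R\setminus\mathcal R$ onto $\R$. These solutions therefore exhaust the eigenvalues, which are simple and analytic in $s$, with $\nu_j'>0$. Further,
\begin{equation}\label{nu}
\nu_1(0)=0,\qquad \nu_{j+1}(0)=\beta_j,\qquad \nu_j(\infty)=\alpha_j,\qquad \alpha_j-\nu_j(s)\ge\frac c{1+s}\qquad(j\le m).
\end{equation}
The last bound holds because $s(\alpha_j-\nu_j(s))\to|B_j|\alpha_j^2$ as $s\to\infty$. Testing with $\one_{F_0}$ gives $\nu_{m+1}(s)\ge s/|F_0|$. The eigenvector belonging to $\nu_{j+1}(0)$ is the function $p_j$ of \eqref{coef}.

Choose $\rho_0\in C^\infty[-\frac12,\frac12]$ with $\rho_0(\pm\frac12)=\pm\frac12$ that vanishes except so close to the endpoints that $\rho(x)=(\rho_0(z_1),\dots,\rho_0(z_d))$ is zero near all the traps. Multiplication by $e^{\ii\phi\cdot\rho}$ maps $H_0$ onto $H_\phi$.

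We shall use the following elimination principle (the Schur complement). Suppose that the form domain is $E\dotplus W$, where $E$ is finite-dimensional and $\eta\e-\lambda$ is coercive on $W$. Then $\lambda$ is an eigenvalue if and only if the Hermitian form $p\mapsto\min_{w\in W}(\eta\e-\lambda)[p+w]$ on $E$ is degenerate.

\begin{remark}
Bracketing between Dirichlet and Neumann conditions, as in \cite{EK15,EK18}, changes the correction terms, so we work with the band functions themselves. Lemma~\ref{lm-rough} shows that the maxima in \eqref{edges} are attained away from $\phi=0$, and the minima where $\phi=\mathcal O(\eps)$. Lemmata~\ref{lm-left} and \ref{lm-right} treat these two regions.
\end{remark}

\begin{lemma}\label{lm-rough}
For small $\eps$, all $\phi$ and $j\le m+1$,
$$\min\big\{(1-\eps)\nu_j(c|\phi|^2\eps^{-2}),\ c\eps^{-2}\big\}\le\lambda_j(\phi,\eps)\le\nu_j(C|\phi|^2\eps^{-2}).$$
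The upper bound holds for all $\eps$.
\end{lemma}

\begin{proof}
For $p\in\mathcal P$ the function $u=e^{\ii\phi\cdot\rho}p\in H_\phi$ satisfies $\|u\|=\|p\|$ and $\eta\e[u]\le g[p]+C|\phi|^2\eps^{-2}|p_0|^2$. The min-max principle gives the upper bound.

For any $u\in H_\phi$ we have $g[u]\ge(1-\eps)g[Pu]-\eps^{-1}g[P^\perp u]$. So, by \eqref{P} and \eqref{fried}, for small $\eps$
$$\eta\e[u]\ge(1-\eps)\big(g[Pu]+c|\phi|^2\eps^{-2}|u_0|^2\big)+c\eps^{-2}\|P^\perp u\|^2.$$
The right-hand side is an orthogonal sum of forms on $\mathcal P$ and $\mathcal P^\perp$, and the min-max principle gives the lower bound.
\end{proof}

\begin{lemma}\label{lm-left}
One has $\alpha_j\e=\alpha_j-\eps^2\widehat\alpha_j+\mathcal O(\eps^4)$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and consider first $|\phi|\ge\delta$. Then $H_\phi=E\dotplus W_\phi$, where $E$ is spanned by the $\one_{B_k}$. For $p\in E$, $w\in W_\phi$ and bounded $\lambda$,
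$$(\eta\e-\lambda)[p,w]=g[p,w],\qquad (\eta\e-\lambda)[w]=\eps^{-2}\|\nabla w\|^2(1+\mathcal O(\eps^2)).$$
In the basis $|B_k|^{-1/2}\one_{B_k}$, the Schur complement is therefore
$$\mathrm{diag}(\alpha_k-\lambda)-\eps^2G_\phi+\mathcal O(\eps^4),$$
where $G_\phi$ is a uniformly bounded matrix with diagonal entries $\gamma_\phi(\one_{B_k})$. This matrix expression is singular at $\lambda=\lambda_j(\phi,\eps)$, which tends to $\alpha_j$ uniformly by Lemma~\ref{lm-rough}. The $\alpha_k$ are distinct, so we can eliminate the coordinates $k\ne j$. We obtain
\begin{equation}\label{exp}
\lambda_j(\phi,\eps)=\alpha_j-\eps^2\gamma_\phi(\one_{B_j})+\mathcal O(\eps^4)\quad\text{uniformly for }|\phi|\ge\delta.
\end{equation}

On the other hand, Lemma~\ref{lm-rough} and \eqref{nu} give, for all $\phi$,
\begin{equation}\label{near}
\alpha_j-\lambda_j(\phi,\eps)\ge\frac{c_1\eps^2}{\eps^2+|\phi|^2},
\end{equation}
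with $c_1>0$ independent of $\delta$. Comparing \eqref{exp} and \eqref{near} at a fixed $\phi\ne0$, we see that $\gamma_\phi(\one_{B_j})\ge c_1|\phi|^{-2}$.

Now choose $\delta$ with $c_1/(2\delta^2)>\widehat\alpha_j+1$. Then the infimum defining $\widehat\alpha_j$ may be taken over $|\phi|\ge\delta$, and by \eqref{exp} the supremum of $\lambda_j$ over this region is $\alpha_j-\eps^2\widehat\alpha_j+\mathcal O(\eps^4)$. For $|\phi|\le\delta$ and $\eps\le\delta$, \eqref{near} gives $\lambda_j\le\alpha_j-\eps^2(\widehat\alpha_j+1)$. So this second region does not affect the maximum when $\eps$ is small.
\end{proof}

\begin{lemma}\label{lm-right}
For small $\eps$ one has $\beta_j\e=\lambda_{j+1}(0,\eps)$. This number is given by a convergent power series in $\eps^2$ that begins with $\beta_j-\eps^2\widehat\beta_j$.
\end{lemma}

\begin{proof}
Put $\phi=\eps\kappa$ with $\kappa\in\R^d$. Each $u\in H_\phi$ is uniquely written as $u=e^{\ii\eps\kappa\cdot\rho}(p+\eps w)$ with $p\in\mathcal P$, $w\in W_0$, and then
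\begin{equation}\label{poly}
(\eta\e-\lambda)[u]=\|\nabla w+\ii(p+\eps w)\nabla(\kappa\cdot\rho)\|^2+g[p+\eps w]-\lambda\big(\|p\|^2+\eps^2\|w\|^2\big).
\end{equation}
The right-hand side is a bounded form on the fixed space $\mathcal P\dotplus W_0$ that depends polynomially on $(\lambda,\kappa,\eps)$. At $\eps=0$ its restriction to $W_0$ is $\|\nabla w\|^2$. Hence its Schur complement on $\mathcal P$ is real-analytic near $(\beta_j,0,0)$. At $\eps=0$ this complement equals
$$g[p]+q(\kappa)|p_0|^2-\lambda\|p\|^2,\qquad q(\kappa)=\min_{w\in W_0}\|\nabla(w+\kappa\cdot\rho)\|^2.$$
The quadratic form $q$ is positive definite. Indeed, $w+\kappa\cdot\rho$ cannot be constant on $F_0$ if $\kappa\ne0$, since its values on opposite faces differ by $\kappa_l$.

The determinant of the complement has a simple zero in $\lambda$ at $(\beta_j,0,0)$. By the implicit function theorem it has a unique zero $\Theta(\kappa,\eps)$ near $\beta_j$, which is analytic near $(0,0)$ and satisfies $\Theta(\kappa,0)=\nu_{j+1}(q(\kappa))$. If $\delta$ and $\eps>0$ are small and $|\kappa|\le\delta$, then $\lambda_{j+1}(\eps\kappa,\eps)$ is close to $\beta_j$ by Lemma~\ref{lm-rough}. So it equals $\Theta(\kappa,\eps)$.

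Complex conjugation shows that $\lambda_{j+1}$ is even in $\phi$, so $\Theta$ is even in $\kappa$. Its Hessian in $\kappa$ at $(0,0)$ is positive definite, because $\nu_{j+1}'(0)>0$. After decreasing $\delta$, the function $\Theta(\cdot,\eps)$ is thus even and convex on $|\kappa|\le\delta$ for all small $\eps$, and its minimum is at $\kappa=0$. For $|\phi|\ge\delta\eps$ and small $\eps$, Lemma~\ref{lm-rough} gives
$$\lambda_{j+1}(\phi,\eps)\ge\min\{(1-\eps)\nu_{j+1}(c\delta^2),\,c\eps^{-2}\}>\beta_j\ge\lambda_{j+1}(0,\eps).$$
Hence $\beta_j\e=\lambda_{j+1}(0,\eps)=\Theta(0,\eps)$.

At $\kappa=0$, the form \eqref{poly} is invariant under $(\eps,w)\mapsto(-\eps,-w)$. So $\Theta(0,\eps)$ is even in $\eps$, and the Schur complement is
$$g[p]-\lambda\|p\|^2-\eps^2\gamma_0(p)\|p\|^2+\mathcal O(\eps^4)\|p\|^2.$$
First-order perturbation of the simple eigenvalue $\beta_j$, whose eigenvector is $p_j$, gives $\Theta(0,\eps)=\beta_j-\eps^2\gamma_0(p_j)+\mathcal O(\eps^4)$.
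\end{proof}

It remains to collect these facts. The first band starts at zero. By Lemmata~\ref{lm-left} and \ref{lm-right}, the numbers \eqref{edges} satisfy \eqref{main2} and interlace as in \eqref{inter} for small $\eps$. By Lemma~\ref{lm-rough} and the bound $\nu_{m+1}(s)\ge s/|F_0|$, the $(m+1)$th band reaches $\Lambda\eps^{-2}$ for some $\Lambda>0$. All higher bands lie above $\beta_m\e$. This proves \eqref{main1}.

Finally, take $w\in H^1(B_j)$ with $\la w\ra_{B_j}=0$ and $\la w\ra_{S_j}\ne0$, and extend it by zero. It belongs to every $W_\phi$. Both $\one_{B_j}$ and $p_j$ have a non-zero constant jump across $S_j$, so $g[\one_{B_j},w]\ne0$ and $g[p_j,w]\ne0$. Hence $\widehat\alpha_j>0$ and $\widehat\beta_j>0$. \qed

\section{Proof of Theorem \ref{th3}}\label{sec4}

We start with part (a). For $\bt=(\alpha_1,\beta_1,\dots,\alpha_m,\beta_m)$ satisfying \eqref{inter}, define, as in \cite{Kh14},
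$$f(\bt)=|Y|\prod_{j}\frac{\alpha_j}{\beta_j},\qquad b_k(\bt)=f(\bt)\,\frac{\beta_k-\alpha_k}{\alpha_k}\prod_{j\ne k}\frac{\beta_j-\alpha_k}{\alpha_j-\alpha_k}>0.$$
Partial fractions give
$$f\prod_j\frac{\beta_j-\lambda}{\alpha_j-\lambda}=f+\sum_k\frac{\alpha_kb_k}{\alpha_k-\lambda},$$
and setting $\lambda=0$ shows that $f+\sum_kb_k=|Y|$. Thus any periodic array with $|B_k|=b_k(\bt)$ and $a_k=\alpha_k|B_k|/|S_k|$ has limiting gap edges $\bt$.

Let $\bt^*$ be the prescribed tuple. Write $Y=Y'\times(-\frac12,\frac12)$. Take a smooth domain $Y''\Subset Y'$ of nearly full measure, and intervals $\iota_k\Subset(-\frac12,\frac12)$ with disjoint closures, such that the sets $B_k^*=Y''\times\iota_k$ have volumes $b_k(\bt^*)$. The complement of their closures in $Y$ is connected.

Fix points $x_k\in B_k^*$, and functions $\psi_k\in C_0^\infty(Y)$ with disjoint supports that equal $1$ near $\overline{B_k^*}$. For $\bt$ in a small closed ball $\mathcal D$ centred at $\bt^*$, the map
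$$\Psi_\bt(x)=x+\sum_k\Big(\big(b_k(\bt)/b_k(\bt^*)\big)^{1/n}-1\Big)\psi_k(x)(x-x_k)$$
is a diffeomorphism of $Y$. It is the identity near $\partial Y$ and a dilation near each $B_k^*$. Consider the array with traps $\Psi_\bt(B_k^*)$, whose volumes are $b_k(\bt)$, and with couplings chosen as above. Let $\mathbf e\e(\bt)\in\R^{2m}$ be its tuple \eqref{edges}.

\begin{lemma}\label{lm-fix}
For each small $\eps$ there is $\bt\in\mathcal D$ with $\mathbf e\e(\bt)=\bt^*$.
\end{lemma}

\begin{proof}
Pull back by $\Psi_\bt$. The spaces $H_\phi$ become independent of $\bt$. The three quantities $\|\nabla u\|^2$, $g[u]$ and $\|u\|^2$ each change by a factor $1+o(1)$ as $|\bt-\bt'|\to0$, uniformly in $u$. By the min-max principle the same is true of every $\lambda_j(\phi,\eps)$, uniformly in $\phi$ and $\eps$.

By Lemma~\ref{lm-rough}, $0\le\mathbf e\e(\bt)\le\bt$ componentwise. The maps $\mathbf e\e$ are therefore equicontinuous on $\mathcal D$. By Theorem~\ref{th2} they converge pointwise to the identity, and hence they converge uniformly. For small $\eps$ the continuous map $\bt\mapsto\bt^*+\bt-\mathbf e\e(\bt)$ thus sends $\mathcal D$ into itself. Brouwer's theorem gives a fixed point.
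\end{proof}

The same comparison with the array at $\bt^*$ shows that the $(m+1)$th band reaches $\Lambda\eps^{-2}$, with $\Lambda>0$ independent of $\bt\in\mathcal D$. This proves (a).

We turn to part (b). The set $Z=[0,\infty)\setminus O$ is a compact subset of $(0,\infty)$. By (a) with $m=1$, for each small $\eps$ there is a periodic array whose spectrum misses $Z$. From now on $\eps$ is fixed. We shall add small traps one at a time, keeping $Z$ free of spectrum.

Let $B$ be a ball of radius $r$, with boundary $S$ and coupling $a=\alpha r/n$, so that its resonance is $\alpha$. Suppose that the closed concentric ball of radius $R\in(2r,1]$ lies in $Y$ and meets no other trap. Then
\begin{equation}\label{small}
\big|(\eta\e-\lambda)[v,\one_B]-(\alpha-\lambda)|B|\la v\ra_B\big|\le C_n\,\alpha\,(r/R)^{1/2}|B|^{1/2}\|v\|_\eps,
\end{equation}
where $C_n$ depends only on $n$. To see this, let $h(t)$ be the mean of $v$ over the concentric sphere of radius $t$. For $r<t<R$,
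$$|h(t)-\la v_+\ra_S|^2\le C\|\nabla v\|^2\int_r^Rs^{1-n}\,\D s\le CRr^{1-n}\|\nabla v\|^2,$$
and $|h(t)|^2\le CR^{-n}\|v\|^2$ for some $t\in(R/2,R)$. The rescaled inequality \eqref{H} for a ball gives $r^n|\la v_-\ra_S-\la v\ra_B|^2\le Cr^2\|\nabla v\|^2$. Inserting these bounds in \eqref{ind} yields \eqref{small}.

\begin{lemma}\label{lm-add}
Suppose that the spectrum of a periodic array with finitely many traps per cell misses $Z$. Let $x_0\in F_0$ and $\alpha\in O\setminus\{0\}$. Add, periodically, the ball $B$ with centre $x_0$, radius $r$ and coupling $\alpha r/n$. If $r$ is small enough, the new spectrum also misses $Z$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $r\to0$ and normalized eigenfunctions $u_r$ of the new cell problems, with quasimomenta $\phi_r\to\phi$ and eigenvalues $\lambda_r\to\lambda$, all lying in $Z$. The norms $\|u_r\|_\eps$ are bounded. Since $(\eta\e-\lambda_r)[u_r,\one_B]=0$ and $\dist(\alpha,Z)>0$, estimate \eqref{small} with a fixed $R$ gives $|B|^{1/2}\la u_r\ra_B\to0$. By the Poincar\'e inequality, $\|u_r\|_{L_2(B)}\to0$.

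Let $\tilde u_r$ coincide with $u_r$ outside $B$, and inside $B$ with an $H^1$ extension from the shell $r<|x-x_0|<2r$. By scaling, the extension can be chosen so that $\|\nabla\tilde u_r\|_{L_2(B)}\le C\|\nabla u_r\|$. Then the $\tilde u_r$ are bounded in $H^1(Y\setminus\Gamma)$, where $\Gamma$ refers to the old array. A subsequence converges, weakly in this space and strongly in $L_2(Y)$, to some $u\in H_\phi$. Strong convergence gives $\|\tilde u_r\|_{L_2(B)}\to0$, so $\|u\|=1$.

Take $v$ in the old space $H_\phi$ and test the equation for $u_r$ with $e^{\ii(\phi_r-\phi)\cdot z}v$. This function has no jump across $S$, and its $H^1(B)$ norm tends to zero. In the limit we obtain $(\eta\e-\lambda)[u,v]=0$ for the old array. Thus $\lambda\in Z$ belongs to the old spectrum, a contradiction.
\end{proof}

Start from the array provided by (a). In a fixed ball compactly contained in its set $F_0$, choose pairwise disjoint closed balls with centres $x_l$ and radii $R_l\le1$, shrinking to a point outside all of them. Choose numbers $\alpha^{(l)}\in O\setminus\{0\}$ such that every point of $O$ is a limit point of this sequence. Using Lemma~\ref{lm-add}, add successively the balls with centres $x_l$ and resonances $\alpha^{(l)}$. Take their radii $r_l<R_l/2$ so small that the spectrum misses $Z$ at each stage and
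\begin{equation}\label{radii}
C_n\,\alpha^{(l)}(r_l/R_l)^{1/2}\le1/l.
\end{equation}

Let $\eta_l$ be the form \eqref{eta} after $l$ steps. Each $\eta_{l+1}$ extends $\eta_l$, so these forms define a form $\eta_\infty$ on $\bigcup_l\dom\eta_l$. It is the form \eqref{eta} of the full array.

This form is closable. Indeed, let $u_p\to0$ in $L_2$ and $\eta_\infty[u_p-u_q]\to0$. The gradients converge in $L_2$, and their limit vanishes off the closure of the union of all interfaces, which is a null set. The jumps converge in the norm given by $g$. Each interface has a neighbourhood containing no other, so the trace theorem shows that the limiting jump across it is zero. Hence $\eta_\infty[u_p]\to0$. We let $\A\e$ be the operator associated with the closure of $\eta_\infty$.

If a non-increasing sequence of densely defined, closed, non-negative forms has a closable limit, then the associated operators converge in the strong resolvent sense to the operator of the closure \cite[Theorem~VIII.3.11]{K66}. Under strong resolvent convergence, an open interval that misses all the spectra also misses the spectrum of the limit \cite[Theorem~VIII.24]{RS80}. Since $[0,\infty)\setminus\overline O$ is an open subset of $Z$, we conclude that $\sigma(\A\e)\subset\overline O$.

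Conversely, apply Lemma~\ref{lm-abs}(a) to the indicator of the $l$th ball, with $\lambda=\alpha^{(l)}$. By \eqref{small} and \eqref{radii},
$$\dist(\alpha^{(l)},\sigma(\A\e))\le l^{-2}+l^{-1}(1+\alpha^{(l)})^{1/2}.$$
Every point of $O$ is the limit of a subsequence of the $\alpha^{(l)}$, and so it belongs to $\sigma(\A\e)$. Therefore $\sigma(\A\e)=\overline O$, and Theorem~\ref{th3} is proved. \qed

\end{document}
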